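\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\thepart}{\Roman{part}}
\numberwithin{section}{part}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\powers}[1]{[\![#1]\!]}
\newcommand{\nov}[1]{(\!(#1)\!)}

\begin{document}

\title[Finite domination and Novikov rings. A short proof]{Finite
  domination and Novikov rings.\\A short proof in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A theorem of \textsc{H\"uttemann} and \textsc{Quinn} says that a
  bounded complex of finitely generated free
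  $R[x,x\inv,y,y\inv]$-modules is finitely dominated over~$R$ exactly
  when it becomes acyclic over eight \textsc{Novikov} rings. We give a
  short, elementary proof, valid for any ring~$R$. One exact sequence
  replaces the eight rings by four smaller ones. Contractions over
  these four rings are then spliced into an explicit homotopy that
  moves the whole complex into a finite box.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction}

\section{The main theorem}

Let $R$ be a unital ring, not necessarily commutative. A cochain
complex of modules over a ring containing~$R$ is {\it $R$-finitely
  dominated\/} if, after restriction of scalars to~$R$, it has the
homotopy type of a bounded complex of finitely generated projective
modules. This is the algebraic counterpart of a space being a homotopy
retract of a finite $CW$ complex, and of a group being of type~$(FP)$.

Over a \textsc{Laurent} polynomial ring in one variable, the property
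is detected by the \textsc{Novikov} rings $R\nov{x} =
R\powers{x}[x\inv]$ and $R\nov{x\inv} = R\powers{x\inv}[x]$: by a
theorem of \textsc{Ranicki} \cite[Theorem~2]{R95}, a bounded complex
of finitely generated free $R[x,x\inv]$-modules is $R$-finitely
dominated precisely when it becomes acyclic over both.

For two variables put $L = R[x,x\inv,y,y\inv]$ and $R\nov{x,y} =
R\powers{x,y}[(xy)\inv]$. The equivalence of (a) and~(b) below is the
main theorem of \textsc{H\"uttemann} and \textsc{Quinn}
\cite[Theorem~I.1.2]{HQ2}. Condition~(c) is the intermediate step in
our proof.

\begin{maintheorem}
  \label{thm:main}
  For a bounded cochain complex~$C$ of finitely generated free
  $L$-modules, the following conditions are equivalent.
  \begin{enumerate}[{\rm (a)}]
  \item $C$ is $R$-finitely dominated.
  \item $C \otimes_L A$ is acyclic for each of the eight rings~$A$ in
    the lists
    \begin{gather}
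      \label{eq:edge}
      R[y,y\inv]\nov{x}, \quad R[y,y\inv]\nov{x\inv}, \quad
      R[x,x\inv]\nov{y}, \quad R[x,x\inv]\nov{y\inv}, \\
      \label{eq:vertex}
      R\nov{x,y}, \quad R\nov{x,y\inv}, \quad
      R\nov{x\inv,y}, \quad R\nov{x\inv,y\inv}.
    \end{gather}
  \item $C \otimes_L A$ is acyclic for each of the four rings~$A$ in
    the list
    \begin{equation}
      \label{eq:strip}
      R\nov{x}[y,y\inv], \quad R\nov{x\inv}[y,y\inv], \quad
      R\nov{y}[x,x\inv], \quad R\nov{y\inv}[x,x\inv].
    \end{equation}
  \end{enumerate}
\end{maintheorem}

The order of the brackets matters: the powers of~$y$ in an element of
$R\nov{x}[y,y\inv]$ are bounded, while those in an element of
$R[y,y\inv]\nov{x}$ need not be.

Part~\ref{part:forward} proves (a)~$\Rightarrow$~(c)~$\Rightarrow$~(b)
by summing a geometric series. Part~\ref{part:backward} proves
(b)~$\Rightarrow$~(c) with one short exact sequence, and
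(c)~$\Rightarrow$~(a) by writing down a homotopy. Beyond basic
homological algebra we use only the standard description of finitely
dominated complexes as homotopy retracts
(Proposition~\ref{prop:retract}), which is also the last step of the
proof in~\cite{HQ2}. In particular, the one-variable theorem is not
assumed.

\section{Relation with earlier work}

The proof of (a)~$\Rightarrow$~(b) in~\cite{HQ2} rests on mapping
$2$-tori and truncated totalisations of triple complexes. For the
converse, $C$ is extended to a diagram over the faces of a square, and
\textsc{\v Cech} complexes of flags of faces are analysed. The same
paper also deduces the converse from the criterion of
\textsc{Sch\"utz} \cite[Theorem~4.7]{Sch}, which involves all non-zero
characters of~$\bZ^2$. The theorem has since been extended to several
variables, using homotopy commutative cubes~\cite{HQ3}, and to
strongly $\bZ^2$-graded rings, along the lines of the original
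proof~\cite{HS}. None of this apparatus is needed here.

Several of our ingredients are known. The four complexes in~(c) occur,
in the form $C \otimes_{R[x,x\inv]} R\nov{x}$ and so on, in the
iterative criterion of \textsc{H\"uttemann} and \textsc{Quinn}
\cite[Theorem~1.3]{HQ1}, and the equivalence of (a) and~(c) can be
deduced from that result. Our proof of (a)~$\Rightarrow$~(c) is a
condensed form of the one-variable mapping torus argument, for which
see \cite{R95} and~\cite{H}. The exact sequence in
\S\ref{sec:gluing} is a two-variable version of one used by
\textsc{Fisher} \cite[\S3]{F}, who credits it to
\textsc{Jaikin-Zapirain}. \textsc{Fisher} combines it with
\textsc{Brown}'s finiteness criterion~\cite{Brown} to give a short
proof of the one-variable theorem.

What we have not found in this literature is the direct passage
from~(b) to~(c), and the splicing formula of \S\ref{sec:splicing}.
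The ideas behind the latter are familiar. Pushing chains into a
bounded region by homotopies is a basic method in the theory of
$\Sigma$-invariants~\cite{BR}, and the smallness of the commutator of
a multiplication operator with a half-line projection underlies
\textsc{Tate}'s construction of residues~\cite{Tate}.

\part{Conventions. Formal series}

Complexes consist of right modules, and their differentials raise
degrees. Indeterminates are central. From now on $C$ is a bounded
complex of finitely generated free $L$-modules. We fix bases, so that
elements of~$C^n$ are columns with entries in~$L$, and the
differential~$d$ is left multiplication by matrices over~$L$.

\section{Exponents. Symmetry}

Let $\widehat L$ be the $L$-bimodule of all formal series $\sum_{i,j
  \in \bZ} a_{ij} x^i y^j$ with $a_{ij} \in R$. The {\it
  $x$-exponents\/} and {\it $y$-exponents\/} of a series are the
numbers $i$ and~$j$, respectively, for which some $a_{ij}$ is
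non-zero. The exponents of a column or matrix are those of its
entries. Our rings are subsets of~$\widehat L$, described as follows:
\begin{itemize}
\item $R[y,y\inv]\nov{x}$: the $x$-exponents are bounded below, and
  each of them occurs in only finitely many terms;
\item $R\nov{x,y}$: the $x$-exponents and the $y$-exponents are
  bounded below;
\item $R\nov{x}[y,y\inv]$: the $x$-exponents are bounded below, and
  the $y$-exponents are bounded on both sides.
\end{itemize}
For each such ring~$A$, we identify $C \otimes_L A$ with the
subcomplex of $\widehat C = C \otimes_L \widehat L$ formed by the
columns with entries in~$A$.

The substitutions $x \leftrightarrow y$ and $x \mapsto x\inv$ generate
a group of automorphisms of~$L$ which permutes each of the lists
\eqref{eq:edge}, \eqref{eq:vertex} and~\eqref{eq:strip} transitively.
Twisting $C$ by such an automorphism therefore preserves each of the
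conditions (a), (b) and~(c). This is what ``by symmetry'' will mean.

\section{Two standard facts}

\begin{lemma}
  \label{lem:change}
  Let $A$ be a ring containing~$L$ such that $C \otimes_L A$ is
  acyclic. Then $C \otimes_L A$ has an $A$-linear contraction, and $C
  \otimes_L M$ is acyclic for every left $A$-module~$M$.
\end{lemma}

\begin{proof}
  A bounded acyclic complex of free modules is contractible. Hence so
  is $(C \otimes_L A) \otimes_A M \cong C \otimes_L M$.
\end{proof}

\begin{proposition}[{\textsc{Ranicki} \cite[Proposition~3.2]{R85}}]
  \label{prop:retract}
  A bounded complex of free $R$-modules is $R$-finitely dominated if
  its identity map is homotopic to a cochain map that factors through
  a bounded complex of finitely generated free $R$-modules.\qed
\end{proposition}

\part{Finite domination implies acyclicity}
\label{part:forward}

\section{A geometric series}

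\begin{proposition}
  \label{prop:a_c}
  Condition {\rm (a)} implies condition~{\rm (c)}.
\end{proposition}

\begin{proof}
  By symmetry it suffices to treat the ring $R\nov{x}[y,y\inv]$. Take
  a new indeterminate~$t$, and put
  \[\Lambda = L \otimes_R R\nov{t} = R\nov{t}[x,x\inv,y,y\inv] \ .\]
  The central element $x-t$ is a monic polynomial in~$x$, so it is not
  a zero divisor in~$\Lambda$. It generates the kernel of the
  surjection $\Lambda \to R\nov{x}[y,y\inv]$ which identifies $t$
  with~$x$. As $1 - x\inv t = x\inv(x-t)$, we have an exact sequence
  of left $L$-modules
  \[0 \longrightarrow \Lambda \xrightarrow{\ 1 - x\inv t\ } \Lambda
  \longrightarrow R\nov{x}[y,y\inv] \longrightarrow 0 \ .\]
  Tensoring over~$L$ with the degreewise free complex~$C$ gives an
  exact sequence
  \[0 \to C \otimes_R R\nov{t} \xrightarrow{\ T\ } C \otimes_R
  R\nov{t} \to C \otimes_L R\nov{x}[y,y\inv] \to 0 \ .\]
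  Here $T = \id - \xi \otimes t$, and $\xi \colon C \to C$ is
  multiplication by~$x\inv$. We must show that $T$ is a
  quasi-isomorphism.

  Choose a complex~$B$ of finitely generated projective $R$-modules
  and mutually inverse $R$-linear homotopy equivalences $f \colon C
  \to B$ and $g \colon B \to C$. Writing $\phi = f \xi g$, we have
  \[(f \otimes \id) \, T \, (g \otimes \id) = fg \otimes \id - \phi
  \otimes t \simeq \id - \phi \otimes t \ .\]
  The natural map from $B^n \otimes_R R\nov{t}$ to the module
  $B^n\nov{t}$ of \textsc{Laurent} series with coefficients in~$B^n$
  is bijective, since this is true for~$R$ in place of~$B^n$ and
  passes to finite sums and to direct summands. On $B^n\nov{t}$ the
  map $\id - \phi t$ has the inverse $\sum_{k \geq 0} \phi^k t^k$. So
  $\id - \phi \otimes t$ is an isomorphism. Since $f \otimes \id$ and
  $g \otimes \id$ are homotopy equivalences, $T$ is a
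  quasi-isomorphism.
\end{proof}

\begin{corollary}
  \label{cor:a_b}
  Condition {\rm (a)} implies condition~{\rm (b)}.
\end{corollary}

\begin{proof}
  Both $R[y,y\inv]\nov{x}$ and $R\nov{x,y}$ contain
  $R\nov{x}[y,y\inv]$ as a subring. By Lemma~\ref{lem:change} and
  symmetry, (c) implies~(b).
\end{proof}

\part{Acyclicity implies finite domination}
\label{part:backward}

\section{From eight rings to four}
\label{sec:gluing}

\begin{proposition}
  \label{prop:b_c}
  Condition {\rm (b)} implies condition~{\rm (c)}.
\end{proposition}

\begin{proof}
  Let $M \subseteq \widehat L$ consist of all series whose
  $x$-exponents are bounded below. Inside~$\widehat L$ we have
  \[R\nov{x,y} + R\nov{x,y\inv} = M \ , \qquad R\nov{x,y} \cap
  R\nov{x,y\inv} = R\nov{x}[y,y\inv] \ ;\]
  for the first equality, split a series according to the sign of the
  $y$-exponent. So there is an exact sequence of left $L$-modules
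  \[0 \longrightarrow R\nov{x}[y,y\inv] \longrightarrow R\nov{x,y}
  \oplus R\nov{x,y\inv} \longrightarrow M \longrightarrow 0 \ ,\]
  and it remains exact on applying $C \otimes_L -$. The middle term
  then becomes acyclic, by~(b).

  Multiplication of series makes $M$ a left module over
  $R[y,y\inv]\nov{x}$. Indeed, in a product $\big(\sum_i a_i(y)
  x^i\big) \big(\sum_k m_k(y) x^k\big)$ the coefficient of~$x^n$ is a
  finite sum of terms $a_i(y) m_{n-i}(y)$, and these are defined
  because each $a_i(y)$ is a \textsc{Laurent} polynomial. So $C
  \otimes_L M$ is acyclic as well, by~(b) and
  Lemma~\ref{lem:change}. The long exact cohomology sequence shows
  that $C \otimes_L R\nov{x}[y,y\inv]$ is acyclic. The other three
  cases follow by symmetry.
\end{proof}

\section{Splicing contractions}
\label{sec:splicing}

The next lemma moves $C$ into a vertical strip, while changing
$y$-exponents by a bounded amount only.

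\begin{lemma}
  \label{lem:splice}
  Suppose that {\rm (c)} holds. There is an $R$-linear cochain map $K
  \colon C \to C$, homotopic over~$R$ to the identity, such that for
  all sufficiently large integers~$w$ and all $c \in C$:
  \begin{enumerate}[{\rm (i)}]
  \item the $x$-exponents of $K(c)$ lie in $[-w,w]$;
  \item every $y$-exponent of $K(c)$ is within~$2w$ of a $y$-exponent
    of~$c$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:change} there are contractions $h_+$ of $C
  \otimes_L R\nov{x}[y,y\inv]$ and $h_-$ of $C \otimes_L
  R\nov{x\inv}[y,y\inv]$, given by finitely many matrices over the
  respective rings. Let $w$ be any bound for the absolute values of
  all exponents of~$d$, and of the $y$-exponents of $h_+$ and~$h_-$.
  We regard $h_\pm$ as maps $C \to \widehat C$. Then $d h_\pm + h_\pm
  d$ is the inclusion, which we denote by~$\id$, and the difference $u
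  = h_+ - h_-$ satisfies $ud = -du$.

  Let $P \colon \widehat C \to \widehat C$ be the $R$-linear
  projection that keeps the terms with $x$-exponent $\geq 0$, and let
  $Q = \id - P$ keep the others. Define
  \[H = Q h_+ + P h_- = h_+ - Pu \ .\]
  For $c \in C$, the $x$-exponents of $h_+(c)$ are bounded below,
  those of $h_-(c)$ are bounded above, and both have bounded
  $y$-exponents. Hence $Qh_+(c)$ and $Ph_-(c)$ have only finitely many
  terms, and $H$ maps $C$ into~$C$. Thus
  \[K = \id - dH - Hd\]
  is an $R$-linear cochain map $C \to C$ homotopic to the identity.
  It satisfies~(ii), because $d$ and~$H$ each change $y$-exponents by
  at most~$w$.

  To prove~(i), substitute $H = h_+ - Pu$ and use $ud = -du$:
  \[K = dPu + Pud = (dP - Pd)\,u = (QdP - PdQ)\,u \ .\]
  Since $d$ changes $x$-exponents by at most~$w$, the values of~$QdP$
  have $x$-exponents in $[-w,-1]$, and the values of~$PdQ$ have
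  $x$-exponents in $[0,w-1]$.
\end{proof}

\section{Intersecting two strips. End of the proof}

\begin{proposition}
  \label{prop:c_a}
  Condition {\rm (c)} implies condition~{\rm (a)}.
\end{proposition}

\begin{proof}
  Let $K$ be as in Lemma~\ref{lem:splice}, and let $K'$ be the map
  given by that lemma with $x$ and~$y$ interchanged. Choose $w$ large
  enough for both maps, and such that all exponents of~$d$ lie in
  $[-w,w]$. For $c \in C$ the $y$-exponents of~$K'(c)$ lie in
  $[-w,w]$. By (i) and~(ii), all exponents of $KK'(c)$ therefore lie
  in $[-3w,3w]$.

  After re-indexing we may assume that $C^n = 0$ for $n<0$. Let $B^n
  \subseteq C^n$ consist of the columns all of whose exponents have
  absolute value at most $(n+3)w$. This is a finitely generated free
  $R$-module, and $d(B^n) \subseteq B^{n+1}$. So $B$ is a bounded
  subcomplex containing the image of~$KK'$. Since $KK' \simeq \id$,
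  Proposition~\ref{prop:retract} shows that $C$ is $R$-finitely
  dominated.
\end{proof}

Together, Corollary~\ref{cor:a_b} and Propositions~\ref{prop:b_c}
and~\ref{prop:c_a} prove Theorem~\ref{thm:main}.

\begin{remark}
  The proof shows what the rings~\eqref{eq:vertex} are for: they
  supply the bound~(ii). Take $R = \bZ$, and let $C$ be the two-term
  complex with differential $1-xy \colon L \to L$. It is acyclic over
  the four rings~\eqref{eq:edge}. Splicing the contractions over
  $R[y,y\inv]\nov{x^{\pm 1}}$ gives a map~$K$ which sends $x^iy^j$
  to~$y^{j-i}$ in the top degree, so (i) holds but (ii) fails. Indeed
  $C$ is not $\bZ$-finitely dominated, as its top cohomology
  $\bZ[y,y\inv]$ is not a finitely generated group.
\end{remark}

\end{document}
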